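\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\ds}{\partial_{x}}
\newcommand{\dt}{\partial_{t}}

\title[A short proof of L.W.P. for Benjamin-Ono type equations]
{A short proof of local well-posedness for periodic third order Benjamin-Ono type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanaka proved that third order Benjamin-Ono type equations with arbitrary real coefficients are locally well-posed in $H^{s}(\T)$ for $s>5/2$.
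We derive the whole theorem from one $L^{2}$ estimate for a linear equation.
The highest order error in this estimate vanishes identically, even after a sharp frequency cutoff.
Solutions can therefore be built from ordinary differential equations, with no parabolic regularization and no energy estimate for differences in $H^{s}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $c_{1},c_{2}\in\R$ and $\T=\R/2\pi\Z$. This note concerns real valued solutions of
\begin{align}
\label{BO1}
&\dt u-\ds^{3}u+u^{2}\ds u+c_{1}\ds(u\HT\ds u)+c_{2}\HT\ds(u\ds u)=0,\quad(t,x)\in\R\times\T,\\
\label{BO2}
&u(0,x)=\vp(x),
\end{align}
where the Hilbert transform $\HT$ is the Fourier multiplier with symbol $-i\operatorname{sgn}k$.
The choice $c_{1}=c_{2}=\sqrt{3}/2$ gives the third order flow of the integrable Benjamin-Ono hierarchy.

On the line, the integrable equation was solved at high regularity by Feng-Han \cite{FH} and studied in $L^{2}$ by Wan \cite{Wan}.
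A related internal wave model was treated by Linares-Pilod-Ponce \cite{LPP} and Molinet-Pilod \cite{MP} with gauge transforms and local smoothing.
On the torus, Gassot \cite{Gassot} used Birkhoff coordinates to extend the integrable flow continuously to mean zero data in $H^{s}(\T)$, $s\ge0$.
That method is tied to integrability.
For general coefficients, the periodic problem was settled by Tanaka \cite[Theorem 1.1]{Tanaka}, and our purpose is to give a simpler proof of his theorem.

\begin{thm}\label{main}
Let $s\ge s_{0}>5/2$ and $R>0$, and put
\[\mathcal{B}_{R}^{s}:=\{\vp\in H^{s}(\T);\ \|\vp\|_{H^{s_{0}}}\le R\}.\]
There is $T>0$, depending only on $R,s_{0},c_{1},c_{2}$, such that \eqref{BO1}--\eqref{BO2} has exactly one solution $u\in C([-T,T];H^{s}(\T))$ for each $\vp\in\mathcal{B}_{R}^{s}$.
The map $\vp\mapsto u$ is continuous from $\mathcal{B}_{R}^{s}$, with the $H^{s}$ topology, to $C([-T,T];H^{s}(\T))$.
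\end{thm}

Thus the existence time is governed by $\|\vp\|_{H^{s_{0}}}$ alone, and continuity holds in particular on the ball of radius $R$ in $H^{s}(\T)$.

We describe the difficulty and the way it is handled here.
Write $D=\HT\ds$ and $\La=(1-\ds^{2})^{1/2}$.
The time derivative of $\|w\|_{L^{2}}^{2}$, where $w=\La^{s}u$, contains a multiple of $\int u_{x}(Dw)w\,dx$, which has one derivative too many.
In \cite{Tanaka} this term is cancelled by a cubic correction of the energy, a device that goes back to Feng-Han \cite{FH} and Kwon \cite{Kwon}; see also Kenig-Pilod \cite{KP}.
The proof in \cite{Tanaka} solves a parabolic regularization and then differentiates three corrected energies: for a solution in $H^{s}$, for a difference in $L^{2}$, and for a difference in $H^{s}$.
The last of these serves the Bona-Smith argument \cite{BSm}.
It can now be avoided by the nonlinear interpolation theorem of Alazard-Burq-Ifrim-Tataru-Zuily \cite{ABITZ}.
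This still leaves two separate computations, with their higher degree and viscous error terms, as well as the coercivity of the energies and the parabolic theory.

Three observations reduce all of this to one short computation.
First, up to harmless errors, both $\La^{r}u$ and the difference of two solutions satisfy a linear equation of the form
\begin{equation}\label{model}
\dt w-\ds^{3}w+\alpha\,\ds D(aw)+\beta\,a_{x}Dw+bw_{x}=0,
\end{equation}
with constants $\alpha,\beta$ and real functions $a,b$.
So an $L^{2}$ estimate for \eqref{model} is enough, and $\La^{r}$ is never commuted through the correction term.

Second, in \eqref{model} we have arranged the second order terms as a Fourier multiplier acting on the product $aw$.
We build the correction from the same product, through $g=\La^{-1}(aw)$.
The worst error that the correction creates is then a multiple of
\begin{equation}\label{key}
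\int_{\T}P_{N}\ds D(aw)\cdot\La^{-1}(aw)\,dx=0.
\end{equation}
Here $P_{N}$ is the identity or the projection to frequencies $|k|\le N$, and the integral vanishes because $P_{N}\ds D\La^{-1}$ is skew-symmetric.
Since the cutoff does not disturb \eqref{key}, the Galerkin method applies directly.

Third, we take as energy the sum of squares $\|w+\kappa g\|_{L^{2}}^{2}+\|\kappa g\|_{L^{2}}^{2}$, with a suitable constant $\kappa$.
It controls $\|w\|_{L^{2}}^{2}$ by the triangle inequality, whatever the size of the data.

Several ingredients are borrowed.
The cross term of our energy is essentially the correction used in \cite{Tanaka} for differences in $L^{2}$.
Changes of unknown by the identity plus an operator of order $-1$ are a familiar kind of gauge transform (see, e.g., \cite{Onodera}), and it is standard to organize a quasilinear problem around a linear estimate (see \cite{IT}).
Our final step is the nonlinear interpolation argument of Tartar \cite{Tartar}, Bona-Scott \cite{BSc} and \cite{ABITZ}, which takes a few lines in this setting and is proved in full.
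No result of the cited papers is assumed.

Section 2 reduces the problem to \eqref{model} and sets up the truncated equations.
Section 3 contains the energy estimate, and Section 4 deduces Theorem \ref{main} from it.

\section{Notations, Preliminaries and Galerkin Truncation}

Fix $s_{0}>5/2$. All functions on $\T$ are real valued.
Constants may always depend on $s_{0},c_{1},c_{2}$, but never on the cutoff parameters $M,N$.
We use the measure $dx/2\pi$ for Fourier coefficients, for the $L^{2}$ norm $\|\cdot\|$, and for the inner product $(\cdot,\cdot)$, which also denotes the pairing of $H^{-\sigma}$ with $H^{\sigma}$.
The symbols of $D$ and $\La$ are $|k|$ and $\LR{k}=(1+k^{2})^{1/2}$, and $\|f\|_{H^{\sigma}}=\|\La^{\sigma}f\|$.
For $N\in\N$, $P_{N}$ is the projection to $|k|\le N$, and $P_{\infty}$ is the identity.
With
\[A:=\dt-\ds^{3},\qquad F(u):=\ds\Big(\frac{u^{3}}{3}+c_{1}uDu+\frac{c_{2}}{2}D(u^{2})\Big),\]
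equation \eqref{BO1} reads $Au+F(u)=0$.

For $\sigma>1/2$, the space $H^{\sigma}$ is an algebra embedded in $L^{\infty}$.
By duality, multiplication is also bounded from $H^{\sigma}\times H^{-\sigma}$ to $H^{-\sigma}$, and $L^{1}$ embeds in $H^{-\sigma}$.
The algebra property shows that $F:H^{\sigma+2}\to H^{\sigma}$ is Lipschitz on bounded sets for $\sigma\ge0$.
The estimates of this section come from pointwise bounds on symbols, Young's inequality $\ell^{1}*\ell^{2}\subset\ell^{2}$, and the Cauchy-Schwarz bound
\begin{equation}\label{wiener}
\sum_{p\in\Z}\LR{p}^{2}|\hat{a}(p)|\lesssim\|a\|_{H^{s_{0}}}.
\end{equation}

\begin{lem}\label{comm}
For $a\in H^{s_{0}}$ and $w\in H^{2}$, set
\[Q_{1}:=\ds D(aw)-a\ds Dw-2a_{x}Dw,\qquad Q_{2}:=\La^{-1}(aw)-a\La^{-1}w.\]
Then $\|Q_{1}\|+\|Q_{2}\|_{H^{2}}\lesssim\|a\|_{H^{s_{0}}}\|w\|$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the frequencies of $a$ and $w$, and let $k=p+q$.
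The symbol of $Q_{1}$ is $i\omega$, where
\begin{equation}\label{omega}
\omega:=k|k|-q|q|-2p|q|=2\int_{0}^{p}(|q+y|-|q|)\,dy,\qquad|\omega|\le p^{2}.
\end{equation}
The symbol of $\La^{2}Q_{2}$ has modulus
$\LR{k}^{2}|\LR{k}^{-1}-\LR{q}^{-1}|\le|p|\LR{k}/\LR{q}\le2\LR{p}^{2}$.
Now apply Young's inequality and \eqref{wiener}.
\end{proof}

\begin{defn}\label{defL}
Given $u,v\in H^{s_{0}}$ and $r\ge0$, put
\[c:=c_{1}+c_{2},\qquad a:=\frac{u+v}{2},\qquad b:=c_{1}Da+\frac{u^{2}+uv+v^{2}}{3},\]
and
\[L_{r}w:=c\,\ds D(aw)+(cr-c_{1})a_{x}Dw+bw_{x}.\]
\end{defn}

The next lemma is the reduction to \eqref{model}.

\begin{lem}\label{red}
Suppose that $\|u\|_{H^{s_{0}}},\|v\|_{H^{s_{0}}}\le K$.\\
(i) We have $\|F(u)-F(v)-L_{0}(u-v)\|\le C(K)\|u-v\|$.\\
(ii) If $v=u$ is a trigonometric polynomial and $r\ge s_{0}$, then
\[\|\La^{r}F(u)-L_{r}\La^{r}u\|\le C(r,K)\|\La^{r}u\|.\]
\end{lem}

\begin{proof}
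(i) For $w=u-v$ we have
\[F(u)-F(v)=\ds(bw)+c_{1}\ds(aDw)+c_{2}\ds D(aw)=L_{0}w+b_{x}w-c_{1}Q_{1}.\]
Since $\|b_{x}\|_{L^{\infty}}\lesssim\|b\|_{H^{s_{0}-1}}\le C(K)$, Lemma \ref{comm} gives the claim.

(ii) After symmetrization, the quadratic part of $\La^{r}F(u)-L_{r}\La^{r}u$ has Fourier coefficients
$\frac{i}{2}\sum_{p+q=k}m(p,q)\hat{u}(p)\hat{u}(q)$, where
\begin{align*}
m(p,q)&=\LR{k}^{r}n(p,q)-\LR{q}^{r}\ell_{r}(p,q)-\LR{p}^{r}\ell_{r}(q,p),\\
n(p,q)&=k(c_{1}|p|+c_{1}|q|+c_{2}|k|),\\
\ell_{r}(p,q)&=ck|k|+(cr-c_{1})p|q|+c_{1}|p|q.
\end{align*}
As $m$ is symmetric and $m(0,0)=0$, we may assume $|p|\le|q|$ and $q\neq0$.
We have $n-\ell_{0}=c_{1}(p|p|-\omega)=O(p^{2})$ by \eqref{omega}, and $n=cq|q|+O(|pq|)$.
Taylor's formula gives
\[\frac{\LR{k}^{r}}{\LR{q}^{r}}=1+\frac{rpq}{\LR{q}^{2}}+O\Big(\frac{p^{2}}{q^{2}}\Big)
=1+\frac{rp}{q}+O\Big(\frac{p^{2}}{q^{2}}\Big),\]
where the second equality uses $|p|\le p^{2}$ and $|q|\ge1$.
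Multiplying, we find
\[\LR{k}^{r}n(p,q)=\LR{q}^{r}\big(\ell_{0}(p,q)+crp|q|+O(p^{2})\big)=\LR{q}^{r}\big(\ell_{r}(p,q)+O(p^{2})\big).\]
Also $\LR{p}^{r}|\ell_{r}(q,p)|\lesssim\LR{p}^{r}q^{2}\le\LR{p}^{2}\LR{q}^{r}$, since $r\ge2$.
Hence $|m(p,q)|\lesssim\LR{p}^{2}\LR{q}^{r}$.

The cubic part is $\La^{r}\ds(u^{3}/3)-u^{2}\La^{r}u_{x}$.
With $\theta(y)=y\LR{y}^{r}$, its symmetrized symbol is
\[\tfrac{i}{3}\big(\theta(p+p'+q)-\theta(q)-\theta(p)-\theta(p')\big).\]
For $|p|,|p'|\le|q|$ this is $O((|p|+|p'|)\LR{q}^{r})$ by the mean value theorem.
Young's inequality and \eqref{wiener} bound the two parts by $C(r)(K+K^{2})\|\La^{r}u\|$.
\end{proof}

\begin{defn}\label{defE}
With $a$ as in Definition \ref{defL}, put
\[\kappa_{r}:=\frac{cr+c_{2}}{3},\qquad g:=\La^{-1}(aw),\qquad
E_{r}(w):=\|w+\kappa_{r}g\|^{2}+\|\kappa_{r}g\|^{2}.\]
\end{defn}

The triangle inequality gives
\begin{equation}\label{coer}
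\tfrac12\|w\|^{2}\le E_{r}(w)\le(1+2|\kappa_{r}|\|a\|_{L^{\infty}})^{2}\|w\|^{2}.
\end{equation}
We shall differentiate $E_{r}$ within the class
\[X_{T}:=C([-T,T];H^{2})\cap C^{1}([-T,T];H^{-1}).\]
If $f_{1},f_{2}\in X_{T}$, then $f_{1}f_{2}\in X_{T}$ and
\begin{align}
\label{pair}
\frac{d}{dt}(f_{1},f_{2})&=(Af_{1},f_{2})+(f_{1},Af_{2}),\\
\label{leib}
A(f_{1}f_{2})&=f_{1}Af_{2}+f_{2}Af_{1}-3\ds(\ds f_{1}\,\ds f_{2}).
\end{align}
Indeed, the product rule in $t$ holds because multiplication maps $H^{1}\times H^{-1}$ continuously to $H^{-1}$.
The skew-symmetry of $\ds^{3}$ and the Leibniz rule for $\ds^{3}$ extend to $H^{2}$ by density.

Finally, for $N\in\N\cup\{\infty\}$ consider the truncated equation
\begin{equation}\label{gal}
Au+P_{N}F(u)=0,\qquad P_{N}u=u.
\end{equation}
Let $S_{N}(T,K)$ be the set of its solutions $u\in X_{T}$ with $\sup_{|t|\le T}\|u(t)\|_{H^{s_{0}}}\le K$.
For $N=\infty$, \eqref{gal} is \eqref{BO1}.
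For $N<\infty$ it is a finite system of ordinary differential equations with a polynomial vector field.
It then has a unique local solution $u_{N}$ with $u_{N}(0)=P_{N}\vp$, which continues as long as it stays bounded.

\section{Energy estimate}

The goal of this section is a bound on $u_{N}$ that is uniform in $N$.

\begin{prop}\label{apriori}
For each $R>0$ there are $T,K>0$ such that $u_{N}\in S_{N}(T,K)$ whenever $\|\vp\|_{H^{s_{0}}}\le R$ and $N\in\N$.
If in addition $\vp\in H^{r}$ with $r\ge s_{0}$, then
\[\sup_{|t|\le T}\|u_{N}(t)\|_{H^{r}}\le C(r,R)\|\vp\|_{H^{r}}.\]
\end{prop}

It rests on the following lemma, which is the only energy computation in the paper.

\begin{lem}\label{energy}
Let $M,N\in\N\cup\{\infty\}$ and $r,B,\delta\ge0$.
Form $a,b,L_{r}$ from $u\in S_{N}(T,K)$ and $v\in S_{M}(T,K)$.
Suppose that $w\in X_{T}$ satisfies
\begin{equation}\label{hyp}
P_{N}w=w,\qquad\|Aw+P_{N}L_{r}w\|\le B(\|w\|+\delta)
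\end{equation}
on $[-T,T]$. Then, with $C=C(r,K,B)$,
\begin{equation}\label{concl}
\|w(t)\|\le\sqrt{2}\,(1+2|\kappa_{r}|\|a(0)\|_{L^{\infty}})\,e^{C|t|}(\|w(0)\|+\delta),\qquad|t|\le T.
\end{equation}
\end{lem}

\begin{proof}
Implicit constants depend on $r,K,B$. Put
\[\rho:=\|w\|+\delta,\qquad I:=(a_{x}Dw,w).\]
By Definition \ref{defL} and \eqref{gal}, $\|a\|_{H^{s_{0}}}+\|b\|_{H^{s_{0}-1}}+\|Aa\|\lesssim1$.
In particular, multiplication by $a_{x}$ or $b$ is bounded on $H^{-1}$, so \eqref{hyp} gives
\begin{equation}\label{split}
Aw=-cP_{N}\ds D(aw)+h,\qquad\|h\|_{H^{-1}}\lesssim\rho.
\end{equation}
From this, $\|aw\|\lesssim\rho$ and $\|wAa\|_{L^{1}}\lesssim\rho$ we obtain
\begin{equation}\label{rough}
\|Aw\|_{H^{-2}}+\|g\|_{H^{1}}+\|wAa\|_{H^{-1}}\lesssim\rho.
\end{equation}
We differentiate the three terms of $E_{r}(w)=\|w\|^{2}+2\kappa_{r}(w,g)+2\kappa_{r}^{2}\|g\|^{2}$.

\smallskip
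\emph{The first term.}
Since $\ds D$ is skew-symmetric,
\[2(\ds D(aw),w)=(\ds D(aw)-a\ds Dw,w)=2I+(Q_{1},w).\]
Moreover $2(bw_{x},w)=-(b_{x}w,w)$ and $c+(cr-c_{1})=3\kappa_{r}$.
Hence \eqref{pair}, \eqref{hyp} and Lemma \ref{comm} yield
\begin{equation}\label{first}
\frac{d}{dt}\|w\|^{2}=-2(L_{r}w,w)+O(\rho^{2})=-6\kappa_{r}I+O(\rho^{2}).
\end{equation}

\emph{The second term.}
By \eqref{pair}, \eqref{leib} and $a\La^{-1}w=g-Q_{2}$,
\[\frac{d}{dt}(w,g)=2(Aw,g)-(Aw,Q_{2})+(wAa,\La^{-1}w)+3(a_{x}w_{x},\La^{-1}w_{x}).\]
The identity \eqref{key} and \eqref{split} show that $(Aw,g)=(h,g)=O(\rho^{2})$.
The next two pairings are $O(\rho^{2})$ by \eqref{rough} and Lemma \ref{comm}.
In the last one we integrate by parts:
\[(a_{x}w_{x},\La^{-1}w_{x})=-(a_{x}\La^{-1}w_{xx},w)-(a_{xx}\La^{-1}w_{x},w)=I+O(\rho^{2}),\]
because $-\La^{-1}\ds^{2}-D$ has a bounded symbol and $\|a_{xx}\|_{L^{\infty}}\lesssim1$. Thus
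\begin{equation}\label{second}
\frac{d}{dt}(w,g)=3I+O(\rho^{2}).
\end{equation}

\emph{The third term.}
By \eqref{leib} and \eqref{rough},
\[\|A(aw)\|_{H^{-2}}\lesssim\|a\|_{H^{2}}\|Aw\|_{H^{-2}}+\|wAa\|_{H^{-1}}+\|a_{x}w_{x}\|_{H^{-1}}\lesssim\rho,\]
and therefore
\begin{equation}\label{third}
\frac{d}{dt}\|g\|^{2}=2(A(aw),\La^{-1}g)=O(\rho^{2}).
\end{equation}

When \eqref{first}--\eqref{third} are combined, $I$ drops out.
By \eqref{coer},
\[\Big|\frac{d}{dt}E_{r}(w)\Big|\lesssim\rho^{2}\lesssim E_{r}(w)+\delta^{2}.\]
Gronwall's inequality for $E_{r}(w)+\delta^{2}$, together with \eqref{coer}, gives \eqref{concl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Suppose that $u_{N}\in S_{N}(T',K)$ for some $T',K>0$.
Take $u=v=u_{N}$ and $w=\La^{r}u_{N}$. Then
\[Aw+P_{N}L_{r}w=-P_{N}\big(\La^{r}F(u_{N})-L_{r}\La^{r}u_{N}\big),\]
so Lemma \ref{red} (ii) gives \eqref{hyp} with $\delta=0$ and $B=C(r,K)$.
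Since $\|P_{N}\vp\|_{L^{\infty}}\lesssim R$, Lemma \ref{energy} yields
\begin{equation}\label{boot}
\|u_{N}(t)\|_{H^{r}}\le C_{r}(1+R)e^{C(r,K)|t|}\|\vp\|_{H^{r}},\qquad|t|\le T',
\end{equation}
where $C_{r}\ge1$ does not depend on $K$.
Choose $K:=3C_{s_{0}}(1+R)R$, and then $T>0$ with $e^{C(s_{0},K)T}\le2$.
We have $\|u_{N}(0)\|_{H^{s_{0}}}<K$, and for $T'\le T$ the case $r=s_{0}$ of \eqref{boot} improves the assumed bound $K$ to $2K/3$.
By continuity, $u_{N}$ exists on $[-T,T]$ and belongs to $S_{N}(T,K)$.
Now \eqref{boot} holds with $T'=T$ for every $r\ge s_{0}$.
\end{proof}

\section{Uniqueness, persistence and continuous dependence}

A second use of Lemma \ref{energy} compares two solutions, possibly with different cutoffs.

\begin{lem}\label{diff}
Let $1\le M\le N\le\infty$, $u\in S_{N}(T,K)$ and $v\in S_{M}(T,K)$. Then
\[\sup_{|t|\le T}\|u(t)-v(t)\|\le C(T,K)\big(\|u(0)-v(0)\|+M^{-1/2}\big),\]
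where $M^{-1/2}=0$ if $M=\infty$.
\end{lem}

\begin{proof}
The function $w=u-v$ satisfies $P_{N}w=w$ and
\[Aw+P_{N}L_{0}w=-P_{N}\big(F(u)-F(v)-L_{0}w\big)-(P_{N}-P_{M})F(v).\]
The $L^{2}$ norm of the last term is at most $M^{-1/2}\|F(v)\|_{H^{1/2}}\le C(K)M^{-1/2}$.
By Lemma \ref{red} (i), we may apply Lemma \ref{energy} with $r=0$ and $\delta=M^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ and $K$ be given by Proposition \ref{apriori}.

\smallskip
\emph{Uniqueness.}
A solution of \eqref{BO1} in $C([-T,T];H^{s})$ lies in $X_{T}$ by the equation, and hence in $S_{\infty}(T,K')$ for some $K'$.
By Lemma \ref{diff} with $M=N=\infty$, two such solutions with the same data coincide.

\smallskip
\emph{Existence.}
Let $\|\vp\|_{H^{s_{0}}}\le R$.
By Lemma \ref{diff}, $(u_{N})$ is a Cauchy sequence in $C([-T,T];L^{2})$.
It is bounded in $C([-T,T];H^{s_{0}})$, so by interpolation it converges in $C([-T,T];H^{2})$ to some $u$ with $u(0)=\vp$.
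Then $\dt u_{N}=\ds^{3}u_{N}-P_{N}F(u_{N})$ converges to $\ds^{3}u-F(u)$ in $C([-T,T];H^{-1})$.
Thus $u\in X_{T}$ solves \eqref{BO1}.
By Fatou's lemma, $u$ inherits the bounds of Proposition \ref{apriori}; in particular $u\in S_{\infty}(T,K)$.
Write $u(t)=\Phi_{t}(\vp)$.
These bounds and Lemma \ref{diff} give
\begin{equation}\label{two}
\|\Phi_{t}(\vp)\|_{H^{r}}\le C(r,R)\|\vp\|_{H^{r}},\qquad
\|\Phi_{t}(\vp)-\Phi_{t}(\psi)\|\le C(R)\|\vp-\psi\|
\end{equation}
for $r\ge s_{0}$, $\vp,\psi\in\mathcal{B}_{R}^{r}$ and $|t|\le T$.

\smallskip
\emph{Persistence.}
From now on implicit constants depend on $s$ and $R$.
Let $\vp\in\mathcal{B}_{R}^{s}$ and $N\in\N$.
Since $P_{N}\vp\in\mathcal{B}_{R}^{s+1}$, \eqref{two} gives
\begin{align*}
\|(P_{2N}-P_{N})\Phi_{t}(\vp)\|_{H^{s}}^{2}
&\lesssim N^{2s}\|\Phi_{t}(\vp)-\Phi_{t}(P_{N}\vp)\|^{2}+N^{-2}\|\Phi_{t}(P_{N}\vp)\|_{H^{s+1}}^{2}\\
&\lesssim N^{2s}\|\vp-P_{N}\vp\|^{2}+N^{-2}\|P_{N}\vp\|_{H^{s+1}}^{2}\\
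&\lesssim\sum_{k\in\Z}\min\Big\{\frac{N}{\LR{k}},\frac{\LR{k}}{N}\Big\}^{2}\LR{k}^{2s}|\hat{\vp}(k)|^{2}.
\end{align*}
For $M\in\N$, we sum the geometric series over $N=M,2M,4M,\dots$ and obtain
\begin{equation}\label{tail}
\sup_{|t|\le T}\|(1-P_{M})\Phi_{t}(\vp)\|_{H^{s}}\lesssim\tau_{M}(\vp),
\end{equation}
where
\[\tau_{M}(\vp):=\big\|\min\{1,\LR{k}/M\}\LR{k}^{s}\hat{\vp}(k)\big\|_{\ell^{2}}.\]
By dominated convergence, $\tau_{M}(\vp)\to0$ as $M\to\infty$.
So $u$ is the uniform limit in $H^{s}$ of the functions $P_{M}u\in C([-T,T];H^{s})$, and $u\in C([-T,T];H^{s})$.

\smallskip
\emph{Continuous dependence.}
Let $\vp,\psi\in\mathcal{B}_{R}^{s}$.
We use \eqref{two} for $|k|\le M$ and \eqref{tail} for $|k|>M$.
Since $\tau_{M}(\psi)\le\tau_{M}(\vp)+\|\vp-\psi\|_{H^{s}}$, this gives
\[\sup_{|t|\le T}\|\Phi_{t}(\vp)-\Phi_{t}(\psi)\|_{H^{s}}
\lesssim M^{s}\|\vp-\psi\|+\|\vp-\psi\|_{H^{s}}+\tau_{M}(\vp).\]
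Letting first $\psi\to\vp$ in $H^{s}$ and then $M\to\infty$ finishes the proof.
\end{proof}

\end{document}
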